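\documentclass[a4paper,fleqn,12pt]{article}
\usepackage{amsmath,amssymb,cite}
\newcommand{\pr}{\textbf{Proof.}\ }
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\hfill$\square$\medskip}

\begin{document}

\title{Meromorphic solutions of autonomous nonlinear ordinary differential equations with arbitrary coefficients in the Laurent series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Autonomous algebraic differential equations with one monomial of top degree are considered without the assumption that they have finitely many Laurent series. If the series depend on at most $s$ parameters, all meromorphic solutions with poles are shown to satisfy a common autonomous equation of order at most $s+1$. This bound is sharp. For $s=1$ the general form of meromorphic solutions is found. An arithmetic condition on the Fuchs indices is given under which all of them are rational, rational in an exponential, or elliptic. The last conclusion holds for every equation $L(d/dz)w=P(w)$ with polynomials $L$, $P$ such that $\deg L\geq3$, $\deg P\geq2$.
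\end{abstract}

\section{Introduction}

Travelling waves of many evolution equations are described by autonomous algebraic differential equations, and it is important to know when a list of exact solutions is complete. The standard tool is a theorem of Eremenko \cite{Er}, which Demina and Kudryashov \cite{DK} turned into explicit formulas and an algorithm. Suppose that the equation has one monomial of top degree and that only finitely many Laurent series with a pole at the origin satisfy it. Then all meromorphic solutions belong to the class $W$ of rational functions, rational functions of $e^{az}$ and elliptic functions. The finiteness assumption fails as soon as a series contains an arbitrary coefficient. Different poles then need not differ by a period, and the completeness proof of \cite{DK} breaks down.

Beyond finiteness, results are known for special families. Equations $P(w,w^{(k)})=0$ were treated by Eremenko, Liao and Ng \cite{ELN}, who fix the arbitrary coefficient by a first integral. Their entire solutions were recently classified in \cite{Mar,ENZ}. Gallagher \cite{Gal} studied the equations $w^{(k)}=w^{(j_1)}\cdots w^{(j_d)}$, using a rotational symmetry that terms of lower weight destroy. Certain equations of orders two and three were solved in \cite{NW,CNW}, and one family was left open in \cite{NW}. Equations without the finiteness property are also the subject of \cite{Dem}. That text was not available to us, and we claim no priority over it for the second order example in section 3. In dimension two, Guillot \cite{Gui} classified the vector fields with a Zariski dense single-valued solution.

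In this paper we allow any number $s$ of arbitrary coefficients in equations of any order. Theorem 1 reduces the order to $s+1$, and the classification of \cite{Er,DK} is its case $s=0$. Theorem 2 lists the possible solutions for $s=1$. Theorem 3 shows that for a wide class of equations with $s=1$ the conclusion of \cite{DK} still holds. We know of no earlier general results of this kind.

Section 2 contains these theorems and their proofs. In section 3 we apply them to semilinear equations of arbitrary order and to the family left open in \cite{NW}, and we give examples showing sharpness.

\section{Method applied}

Consider the equation
\begin{equation}\label{EQN}
E[w]=0,
\end{equation}
where $E$ is a polynomial in $w,w',\dots,w^{(n)}$ with constant coefficients. ``Meromorphic'' means meromorphic in $\C$ unless a domain is indicated. We use the notation and basic facts of Nevanlinna theory \cite{Hay}, and write $\theta=z\,d/dz$.

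\textit{Condition I$_s$.} There are finitely many irreducible affine varieties $V_i$ of dimension at most $s$ and formal solutions of \eqref{EQN}
\begin{equation}\label{Laur}
w_i(z)=\sum_{j\geq0}c^{(i)}_jz^{j-p_i},\qquad p_i\geq1,\quad c^{(i)}_j\in\C[V_i],
\end{equation}
with the following property. The Laurent series of any meromorphic solution at any of its poles, moved to $z=0$, is the value of some $w_i$ at a point of $V_i$.

\textit{Condition II.} The polynomial $E$ has exactly one monomial $M$ of the top degree $d\geq2$. We denote by $\ell$ the order of the highest derivative in $M$.

Condition I of \cite{DK} implies I$_0$, and condition II is the same as in \cite{DK}.

\medskip
\textbf{Theorem 1.} Let conditions I$_s$ and II hold. Then entire solutions of \eqref{EQN} are polynomials, and there is a nonzero polynomial $F$ with constant coefficients such that every meromorphic solution with a pole satisfies
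\begin{equation}\label{Sub}
F\bigl(w,w',\dots,w^{(s+1)}\bigr)=0.
\end{equation}

The statement on entire solutions is due to Wittich \cite{Wit}. For $s=0$, equation \eqref{Sub} is the subequation of Musette and Conte \cite{MC}, and the Briot--Bouquet theorem gives $w\in W$. We construct $F$ in the same way as auxiliary functions are constructed in the Schneider--Lang method \cite{Lang}. Two lemmas are needed. The first extends Clunie's lemma. The weaker fact that $N(r,w)\neq o(T(r,w))$ is due to Zhang and Liao \cite{ZL}, see also \cite{Gal}.

\medskip
\textbf{Lemma 1.} Under condition II, every transcendental meromorphic solution satisfies $m(r,w)=O(\log r+\log T(r,w))$ outside a set of finite measure.

\pr Put $\tau(r)=r+\sum_{k=0}^nT(r,w^{(k)})$. By the lemma on the logarithmic derivative and Borel's lemma, outside a set of finite measure we have $\tau(r)=O(r+T(r,w))$ and $\tau(r+1/\tau(r))\leq2\tau(r)$. Fix a large $r$ with these properties and write $\tau=\tau(r)$. All constants below are independent of $r$ and $t$.

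The functions $w,\dots,w^{(n)}$ have $O(\tau^3)$ zeros and poles in $|z|\leq r+1/(2\tau)$. Call $t\in[1,r]$ good if its distance from the moduli of these points is at least $\tau^{-6}$. The other $t$ form a set of measure $O(\tau^{-3})$. On a good circle $|z|=t$, the differentiated Poisson--Jensen formula gives $|w^{(k+1)}|\leq\tau^{C}|w^{(k)}|$ for $k<n$. Together with \eqref{EQN} this yields
\[
|w^{(n)}|^d\leq\tau^{C'}|M[w]|\leq\tau^{C''}(1+|w|)^{d-1}.
\]
Let $\mu_+$ and $\mu_-$ be the maximum and minimum of $|w|$ on this circle. Let $\Pi$ be the Taylor polynomial of $w$ of degree $n-1$ at a point of minimum. Taylor's formula along the circle gives, with some $C_1\geq1$,
\[
|\Pi|\leq\tau^{C_1}\mu_-,\qquad |w-\Pi|\leq\tau^{C_1}(1+\mu_+)^{1-1/d}.
\]
Suppose that $m(t,w)>3dC_1\log\tau$. Then $\mu_+>\tau^{3dC_1}$, so $|w-\Pi|\leq2\tau^{-2C_1}\mu_+$. Consequently
\[
\mu_-\geq\tfrac12\tau^{-C_1}\mu_+>\max(1,|w-\Pi|).
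\]
Thus $|w|>1$ on the circle, and $w$ has there the same winding number as $\Pi$, which is less than $n$. Jensen's formula gives $\frac{d}{dt}m(t,w)\leq n/t$.

For almost all $t\in[1,r]$ we also have $\frac{d}{dt}m(t,w)\leq\frac{d}{dt}T(t,w)=O(\tau^3)$, because $T$ is convex in $\log t$. The function $m(t,w)$ is absolutely continuous. Integrating its derivative from the last point of $[1,r]$ at which $m(t,w)\leq3dC_1\log\tau$, we get $m(r,w)\leq3dC_1\log\tau+n\log r+O(1)$. \ep

The second lemma is an estimate of Eisenstein's type, based on the classical recurrence of Hurwitz.

\medskip
\textbf{Lemma 2.} For each series \eqref{Laur} there are linear subspaces $\C\subset L_0\subset L_1\subset\cdots$ of $\C(V_i)$ such that $L_aL_b\subset L_{a+b}$, $\dim L_a=O(a^s)$ and $c^{(i)}_j\in L_{j+1}$.

\pr We omit the index $i$ and assume $\dim V>0$, the other case being trivial. Put $U=z^pw$. Choose a nonzero polynomial $\Phi$ over $\C$ of least degree with $\Phi(z,U,\theta U,\dots,\theta^nU)=0$. Its partial derivatives $\Phi_k$ with respect to $\theta^kU$ do not all vanish at $U$. Let $\lambda$ be the least order in $z$ of the series $\Phi_k[U]$, and let $a_k$ be the coefficient of $z^\lambda$ in $\Phi_k[U]$. Then $\chi(x)=\sum a_kx^k$ is not zero.

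Put $J=\lambda+1$ and $U=\sum_{j\leq J}c_jz^j+z^Ju$, where $u=\sum_{j\geq1}u_jz^j$. Expanding $\Phi$ by Taylor's formula and dividing by $z^{J+\lambda}$, we obtain
\begin{equation}\label{Hur}
\chi(\theta+J)u=z\Psi(z,u,\theta u,\dots,\theta^nu),
\end{equation}
where $\Psi$ is a polynomial over $\C[V]$.

Let $\overline V$ be the normalization of a projective closure of $V$, and let $H$ be the pullback of the hyperplane at infinity. Let $v$ be the order of vanishing along a component of $H$, and put $\mu=\min_kv(a_k)$. A nonzero polynomial over the residue field has finitely many roots, so $v(\chi(j+J))=\mu$ for all $j$ beyond some $j_0$. Choose $C>0$ so that $v(u_j)\geq-Cj$ for $j\leq j_0$ and $v(a)\geq\mu-C$ for every coefficient $a$ of $\Psi$. By \eqref{Hur}, $\chi(j+J)u_j$ is a linear combination over $\C$ of products $a\,u_{j_1}\cdots u_{j_k}$ with $j_1+\dots+j_k\leq j-1$. Induction gives $v(u_j)\geq-Cj$ for all $j$.

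There are finitely many such $v$, and the $c_j$ are regular outside $H$. Hence we may take $L_a=H^0(\overline V,\mathcal O(aC'H))$ with a large integer $C'$. \ep

\textbf{Proof of theorem 1.} Let $F$ be a polynomial of degree at most $D$ in $s+2$ variables with undetermined coefficients, and put $p_*=\max p_i+s+1$. Then
\[
F\bigl(w_i,\dots,w_i^{(s+1)}\bigr)=\sum_{j\geq0}f^{(i)}_jz^{j-p_*D}.
\]
Here $f^{(i)}_j$ is a linear combination of products of at most $D$ coefficients of $w_i$ whose indices have sum at most $j$. Thus $f_j^{(i)}\in L_{j+D}$. We require that $f^{(i)}_j=0$ for all $i$ and all $j<(p_*+dn+1)D$. By lemma 2, this imposes $O(D^{s+1})$ homogeneous linear conditions on $\binom{D+s+2}{s+2}$ unknowns. For large $D$ there is a solution $F\neq0$.

Let $w$ be a meromorphic solution with a pole. The function $f=F(w,\dots,w^{(s+1)})$ is entire and vanishes to order at least $(dn+1)D$ at every pole of $w$. Suppose that $f\not\equiv0$. If $w$ is transcendental, then
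\[
\frac{N(r,w)}{p_*}\leq N\Bigl(r,\frac1f\Bigr)\leq m(r,f)+O(1)\leq D\,m(r,w)+D\sum_{k=1}^{s+1}m\Bigl(r,\frac{w^{(k)}}{w}\Bigr)+O(1).
\]
Lemma 1 now gives $T(r,w)=O(\log r+\log T(r,w))$ outside a set of finite measure, which is impossible. The same lemma excludes transcendental solutions with finitely many poles, in particular entire ones.

If $w$ is rational, then $w=O(z^{dn})$ at infinity, since otherwise $M[w]$ would dominate all other terms of \eqref{EQN}. Hence $f$ is a polynomial of degree at most $dnD$ with a zero of higher order, again a contradiction. \ep

To describe the case $s=1$ we use the following result.

\medskip
\textbf{Guillot's theorem} \cite[Main Theorem and the comment after it]{Gui}. Let a meromorphic vector field $X$ on a smooth projective surface $S$ have a Zariski dense integral curve $\C\to S$. Then, after a birational transformation, one of the following holds.
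\begin{itemize}
\item The surface $S$ is abelian and $X$ is holomorphic.
\item There is a fibration $\pi:S\to B$ with rational or elliptic base and rational or elliptic generic fibre. The field $X$ projects to a vector field $Y$ on $B$, and the poles of $X$ lie in fibres.
\end{itemize}

We also use the fact that a meromorphic vector field on a compact curve is holomorphic if it has a nonconstant integral curve defined on $\C$ \cite[section 2.1]{Gui}. This applies to $Y$.

\medskip
\textbf{Theorem 2.} Let conditions I$_1$ and II hold. Then every meromorphic solution of \eqref{EQN} has one of the following forms, where $\mathcal K$ is $\C(z)$, $\C(e^{az})$ or a field of elliptic functions:
\newline 1) $w\in W$;
\newline 2) $w=\Phi(\alpha z,\beta z)$, where $\Phi$ is an abelian function of two variables;
\newline 3) $w=R(y)$, where $R$ is rational over $\mathcal K$ and $y$ is a meromorphic solution of
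\[
y'=a_0+a_1y+a_2y^2,\qquad a_0,a_1,a_2\in\mathcal K;
\]
4) $w=R_1(\wp(u))+\wp'(u)R_2(\wp(u))$, where $\wp$ has constant invariants, and $u'$ and the coefficients of the rational functions $R_1$, $R_2$ are algebraic over $\mathcal K$.

\pr If $w$ and $w'$ are algebraically dependent, then $w\in W$. Otherwise, by theorem 1, the field $\C(w,w',w'',\dots)$ is finitely generated of transcendence degree two. It is the function field of a surface $S$, the derivation $d/dz$ is a vector field $X$ on $S$, and $w$ defines a Zariski dense integral curve. We apply Guillot's theorem. The abelian case gives 2). In the fibred case $Y$ is holomorphic and nonzero, so $\mathcal K=\C(B)$ is one of the listed fields.

If the fibres are rational, then $\C(S)=\mathcal K(y)$. Since $X$ has no pole on the generic fibre, $X(y)$ is a polynomial in $y$ and $X(1/y)$ is a polynomial in $1/y$. This gives 3).

If the fibres are elliptic, the local flow of $X$ maps a general fibre isomorphically onto the neighbouring ones. So the $j$-invariant is constant. Over a finite extension $\mathcal K'$ of $\mathcal K$ the field becomes $\mathcal K'(\xi,\eta)$, where $\eta^2=4\xi^3-g_2\xi-g_3$ with constant $g_2$, $g_3$. Subtract from $X$ the derivation that agrees with it on $\mathcal K'$ and annihilates $\xi$, $\eta$. The difference is a regular vector field on the generic fibre, so it equals $\lambda\eta\,\partial/\partial\xi$ with $\lambda\in\mathcal K'$. Thus $\xi=\wp(u)$ and $\eta=\wp'(u)$ with $u'=\lambda$, which gives 4). \ep

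We now turn to equations for which condition I$_s$ can be read off from the leading terms. For a number $p>0$, assign the weight $p+k$ to $w^{(k)}$.

\textit{Condition III.} The equation has the form $E=w^{(n)}-Q(w,\dots,w^{(n-1)})$. For some positive integer $p$, all monomials of $E$ have weight at most $p+n$, and $M$ has weight exactly $p+n$.

Let conditions II and III hold, and let $E_0$ be the part of $E$ of weight $p+n$. At a pole of order $p'$, a monomial of degree $e$ and weight $\omega$ has a pole of order $\omega+e(p'-p)$. So $M$ dominates if $p'>p$, and $w^{(n)}$ dominates if $p'<p$. Hence all poles have order $p$. The leading coefficient $c$ is one of the finitely many nonzero roots of $E_0[cz^{-p}]=0$, which we call \textit{balances}. The substitution $w=z^{-p}(c+u)$, $u=\sum_{j\geq1}c_jz^j$, gives
\begin{equation}\label{Rec}
\chi(\theta)u=\Psi(z,u,\theta u,\dots,\theta^{n-1}u).
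\end{equation}
Here $\chi$ is monic of degree $n$, and the polynomial $\Psi$ has no constant or linear terms at $z=0$. The roots of $\chi$ are the Fuchs indices of the balance, and one of them is $-1$.

The $c_j$ are polynomials in those coefficients whose numbers are positive integer indices, and the latter are subject to algebraic compatibility conditions. Thus I$_s$ holds, with $s$ the largest number of positive integer indices of a balance.

\textit{Remark 1.} Suppose that, under conditions II and III, a single meromorphic solution with a pole satisfies no autonomous algebraic equation of order less than $n$. By theorem 1, some Laurent series then contains $n-1$ arbitrary coefficients, as required in the Kowalevski--Painlev\'e test.

\medskip
\textbf{Theorem 3.} Let conditions II and III hold, and let each balance have at most one positive integer Fuchs index $q$. Suppose that no such $q$ divides any of the numbers
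\begin{equation}\label{List}
4,\quad 6,\quad p,\ p+1,\ \dots,\ p+\ell-1
\end{equation}
(for $\ell=0$ the list is $4$, $6$). Then all meromorphic solutions of \eqref{EQN} belong to $W$. Up to translation, only finitely many of them have poles, and these are of the form
\begin{equation}\label{Expl}
w=\sum_b\sum_{k=1}^{p}\frac{(-1)^{k-1}c_{p-k}(b)}{(k-1)!}\,\frac{d^{k-1}}{dz^{k-1}}\varphi(z-b)+h_0 .
\end{equation}
Here $\varphi$ is the Weierstrass $\zeta$-function, $(\pi/T)\cot(\pi z/T)$ or $1/z$. The outer sum is finite and runs over the poles modulo periods, and $c_j(b)$ are the Laurent coefficients at $b$. The term $h_0$ is a constant in the first two cases and a polynomial in the third.

\pr \textit{Step 1. Rescaled series.} By \eqref{Rec}, a balance gives no series, or a single series, or a family $w_i(z;h)$ with $c_q=h$ arbitrary. In the last case induction shows that $c_j(h)$ is a polynomial of degree at most $j/q$. We call $\sigma=|h|^{1/q}$ the \textit{size} of the pole. If there is no parameter, we put $h=\sigma=0$.

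Let $E_\varepsilon$ be obtained from $E$ by multiplying each monomial of weight $\omega$ by $\varepsilon^{p+n-\omega}$. If $w$ solves \eqref{EQN}, then $\varepsilon^pw(b+\varepsilon\zeta)$ solves $E_\varepsilon=0$, and this substitution multiplies sizes by $|\varepsilon|$. For $\varepsilon\neq0$, the Laurent solutions of $E_\varepsilon=0$ are
\[
w_i(\zeta;h,\varepsilon)=\sum_{j\geq0}\varepsilon^jc_j(h\varepsilon^{-q})\,\zeta^{j-p}.
\]
Their coefficients are polynomials in $h$ and $\varepsilon$, so they are also defined for $\varepsilon=0$, where they solve $E_0=0$.

For bounded $h$ and $|\varepsilon|\leq1$, these series have a common convergent majorant. Indeed, $|\chi(j)|\geq j^{n-1}$ for $j$ beyond some $J$. Let $\Psi^+$ be $\Psi$ with its coefficients replaced by their moduli. By \eqref{Rec}, the series $\sum_{j\geq1}j^{n-1}|c_j|z^j$ formed from the rescaled coefficients is majorized by the solution of
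\[
y=C(z+\dots+z^J)+\Psi^+(z,y,\dots,y),\qquad y(0)=0.
\]
This solution is holomorphic by the implicit function theorem.

\textit{Step 2. For a family with a parameter, $f=w_i(\zeta;1,0)$ does not extend meromorphically to $\C$.} The symmetry argument in this step is Gallagher's \cite{Gal}. For $E_0$, the polynomial $\Psi$ in \eqref{Rec} does not contain $z$. Hence a Laurent solution of $E_0=0$ is either $c\zeta^{-p}$, or $\zeta^{-p}$ times a series in $\zeta^q$, where $q$ is the index of its balance.

Suppose that $f$ is meromorphic and has only one pole. By lemma 1 it is a Laurent polynomial. Its top exponent $k$ satisfies $k>-p$ and $q\mid p+k$. At infinity, a monomial of $E_0[f]$ of degree $e$ is $O(\zeta^{e(k+p)-p-n})$. So $M[f]$ dominates unless $M[\zeta^k]=0$, that is, unless $0\leq k<\ell$. This contradicts the assumption on \eqref{List}.

Suppose that $f$ has a second pole $b$. Its series at $b$ is not a monomial, so the balance at $b$ has an index $q'\geq2$. The set of poles is invariant under the rotations through $2\pi/q$ about $0$ and through $2\pi/q'$ about $b$. Their commutator is a nonzero translation. The translations preserving the poles therefore form a nonzero discrete group, invariant under multiplication by $e^{2\pi i/q}$. This forces $q\in\{1,2,3,4,6\}$, a contradiction.

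\textit{Step 3. Compactness.} Let $G$ be a domain containing $0$, and let $0\neq\varepsilon_\nu\to0$. Let $u_\nu$ be solutions of $E_{\varepsilon_\nu}=0$ with the series $w_i(\zeta;1,\varepsilon_\nu)$ at $0$. Assume that on every compact subset of $G$, for large $\nu$, the $u_\nu$ are meromorphic and the sizes of their poles are uniformly bounded. We claim that $w_i(\zeta;1,0)$ extends meromorphically to $G$.

By step 1, the poles of $u_\nu$ are uniformly separated on compact sets. We pass to a subsequence along which the poles, their balances and their parameters converge. The limit poles form a discrete set $Z\subset G$. In a punctured neighbourhood of each point of $Z$, the $u_\nu$ converge to a function with a pole there. By Montel's theorem, it remains to prove local boundedness in the connected set $G\setminus Z$.

For this it suffices to show the following: if the $u_\nu$ are holomorphic in a closed disc and uniformly bounded in a smaller concentric disc, then they are locally uniformly bounded in the interior of the larger one. An affine change of variable makes the discs $|\zeta|\leq1$ and $|\zeta|\leq r_0$. The equations still express $M[u_\nu]$ by terms of lower degree with bounded coefficients.

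Fix a large $A\geq dn$ and suppose that $K_\nu=\max(1-|\zeta|)^A|u_\nu(\zeta)|\to\infty$ along a subsequence. The maximum is attained at a point $\zeta_\nu$ with $|\zeta_\nu|>r_0$. Put $\rho_\nu=1-|\zeta_\nu|$ and
\[
g_\nu(x)=u_\nu\bigl(\zeta_\nu-\rho_\nu x\,\zeta_\nu/|\zeta_\nu|\bigr)/u_\nu(\zeta_\nu).
\]
Then $g_\nu(0)=1$, and
\[
|g_\nu(x)|\leq(1-|x|)^{-A}\quad(|x|<1),\qquad |g_\nu(x)|\leq(1+x)^{-A}\quad(0\leq x\leq r_0).
\]
The equation gives $M[g_\nu]=O(\rho_\nu^{-dn}/|u_\nu(\zeta_\nu)|)=O(1/K_\nu)$ locally uniformly. A limit function $g$ satisfies $M[g]=0$, so it is a polynomial of degree less than $n$. Also $g(0)=1$ and $|g|\leq(1+r_0/2)^{-A}$ on $[r_0/2,r_0]$. All norms on such polynomials are equivalent, so this is impossible if $A$ is large in terms of $n$ and $r_0$.

\textit{Step 4. A bound for the sizes.} There is a constant $C_0$ such that, for every solution of \eqref{EQN} meromorphic in a domain $G$ and every pole $b$ of it,
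\begin{equation}\label{Size}
\sigma(b)\leq C_0\max\bigl(1,\ 1/\mathrm{dist}(b,\partial G)\bigr).
\end{equation}
We use rescaling in the manner of \cite{Zal,PQS}. If \eqref{Size} fails, there are solutions with poles $a_\nu$ such that $\rho_\nu\sigma(a_\nu)\to\infty$, where $\rho_\nu=\frac12\min(1,\mathrm{dist}(a_\nu,\partial G_\nu))$. Among the poles with $|b-a_\nu|\leq\rho_\nu$, let $b_\nu$ maximize $(\rho_\nu-|b-a_\nu|)\sigma(b)$, and let $K_\nu$ be the maximum. Then $K_\nu\to\infty$ and $\sigma(b_\nu)\to\infty$. We may assume that all $b_\nu$ belong to one family, with parameters $h_\nu$.

Rescale about $b_\nu$ with $\varepsilon_\nu^qh_\nu=1$. The new functions are meromorphic in $|\zeta|<K_\nu/2$, and their poles there have size at most $2$. Step 3 with $G=\C$ now contradicts step 2.

\textit{Step 5. Continuation of a whole family.} Suppose that $w_i(z;h)$ is meromorphic in $\C$ for infinitely many $h$. We claim that there is $\delta>0$ such that, for all but finitely many $h$, the series extends meromorphically to the disc $|z|<\delta$ with at most one radial slit. The slit runs from a nonzero point to the boundary.

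Take $F$ from theorem 1 with $s=1$. The coefficients of $F(w_i,w_i',w_i'')$ are polynomials in $h$ with infinitely many roots, so they vanish. Hence the domain $\C[w_i,\dots,w_i^{(n-1)}]\subset\C[h]((z))$ is the coordinate ring of an irreducible variety $\Sigma\subset\C^n$ of dimension at most two. The vector field $X$ of equation \eqref{EQN} is tangent to $\Sigma$, and $\Sigma$ contains the trajectories $\gamma_h(z)=(w_i,\dots,w_i^{(n-1)})(z;h)$. The functions $\partial_zw_i$ and $\partial_hw_i$ are independent solutions of the linearized equation. So $(z,h)\mapsto\gamma_h(z)$ is an immersion and $\dim\Sigma=2$. A polynomial that is nonzero on $\Sigma$ gives a nonzero series over $\C[h]$. Therefore any algebraic curve in $\Sigma$ contains only finitely many $\gamma_h$.

We next find a smooth projective model $S$ of $\Sigma$, a morphism $\pi$ from $S$ to a curve or a point $B$, and a finite set $Z\subset B$, with two properties: $X$ is holomorphic outside $\pi^{-1}(Z)$, and $X$ projects to a holomorphic field $Y$ on $B$.

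If one of the meromorphic $\gamma_h$ is Zariski dense, Guillot's theorem provides these objects. Otherwise $X$ has infinitely many invariant algebraic curves. By Jouanolou's theorem \cite{Jou}, a vector field on a projective surface with this property has a nonconstant rational first integral. Resolving it, we obtain a fibration $\pi$ with connected fibres and $Y=0$. Infinitely many smooth fibres carry a nonconstant integral curve defined on $\C$, so the restriction of $X$ to them is holomorphic. A polar curve of $X$ not lying in a fibre would give a pole on all but finitely many fibres. Hence there is no such curve, as required.

Since $Z$ is finite, there is $\delta>0$ such that an integral curve of $Y$ not contained in $Z$ meets $Z$ at most once while $z$ ranges over a disc of radius $\delta$. For all but finitely many $h$, the trajectory $\gamma_h$ defines a holomorphic germ $(\C,0)\to S$ that lies neither in $\pi^{-1}(Z)$ nor in the polar set of $w$. Its projection extends to an integral curve of $Y$ defined on $\C$. As $\pi$ is proper, the germ continues along each ray from $0$ until the projection meets $Z$ at some $z\neq0$. This proves the claim.

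\textit{Step 6. Conclusion.} Under the assumption of step 5, take $h_\nu\to\infty$ and rescale $w_i(z;h_\nu)$ with $\varepsilon_\nu^qh_\nu=1$. The resulting series $w_i(\zeta;1,\varepsilon_\nu)$ converge in a common disc $0<|\zeta|<\rho_0$. By step 5 they are meromorphic in the discs $|\zeta|<\delta/|\varepsilon_\nu|$ with a ray $\{te^{i\vartheta_\nu}:t\geq\rho_0\}$ removed. We may assume that $\vartheta_\nu\to\vartheta$. Put $G=\C\setminus\{te^{i\vartheta}:t\geq\rho_0\}$.

By \eqref{Size}, the sizes of the rescaled poles are bounded on compact subsets of $G$. By step 3, $f=w_i(\zeta;1,0)$ extends to $G$. Since $f(e^{2\pi i/q}\zeta)=e^{-2\pi ip/q}f(\zeta)$, it also extends to $e^{2\pi i/q}G$. These two star-shaped domains cover $\C$ because $q\geq2$. This contradicts step 2.

So only finitely many Laurent series extend meromorphically to $\C$. Condition I$_0$ holds, and all meromorphic solutions belong to $W$ by theorem 1. A solution rational in $e^{az}$ is bounded at both ends of the period strip, since otherwise $M$ would dominate there. Subtracting the principal parts, as in \cite{DK}, gives \eqref{Expl}. \ep

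\textit{Remark 2.} The assumption on \eqref{List} was used only to obtain $q\geq2$ and the statement of step 2.

In applications one proceeds as follows. At \textit{the first step} one finds the balances and their Fuchs indices, which bound $s$. At \textit{the second step} one checks the hypotheses of theorem 3. If they hold, then at \textit{the third step} one determines the solutions \eqref{Expl}, allowing a different value of $h$ at each pole. If they fail, one can still compute \eqref{Sub} by linear algebra and, for $s=1$, apply theorem 2.

\section{Explicit construction of meromorphic solutions}

We begin with semilinear equations of arbitrary order.

\medskip
\textbf{Theorem 4.} Let $n\geq3$, $m\geq2$, $a\neq0$ and $p=n/(m-1)$. Let $Q_1$ be any polynomial whose monomials have weight less than $p+n$. Then all meromorphic solutions of
\begin{equation}\label{Semi}
w^{(n)}=aw^m+Q_1(w,w',\dots,w^{(n-1)})
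\end{equation}
belong to $W$, and up to translation only finitely many of them are nonconstant. In particular, this holds for $L(d/dz)w=P(w)$ with any polynomials $L$, $P$ such that $\deg L\geq3$, $\deg P\geq2$.

\pr Monomials of $Q_1$ have degree less than $m$. So condition II holds with $\ell=0$, and entire solutions are constant. If $p$ is not an integer, the comparison of pole orders made above shows that there are no poles. Otherwise condition III holds, and for every balance
\[
\chi(j)=(j-p)(j-p-1)\cdots(j-p-n+1)-(-1)^n(p+1)(p+2)\cdots(p+n).
\]
For integers $1\leq j<2p+n$ the first product is smaller in modulus than the second. For $j\geq2p+n$ it is positive and increasing, and the two products are equal at $j=2p+n$. Thus there is no positive integer index for odd $n$, and exactly one, $q=2p+n$, for even $n$. Theorem 3 applies unless $n=4$, $p=1$, $q=6$.

In the remaining case we verify step 2 directly, following \cite{Gal}. A single pole is excluded as before. If $f$ has several poles, then $f(b+\omega x)=\omega^{-1}f(b+x)$ for every pole $b$, where $\omega=e^{i\pi/3}$. Comparing the poles $b$ and $0$, we see that $(1-\omega)b=\omega^{-1}b$ is a period. The periods are invariant under multiplication by $\omega$, so $b$ and $\omega b$ are periods for every pole $b$. Then $f$ is elliptic with one simple pole per parallelogram, which is impossible. Remark 2 completes the proof. \ep

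As an illustration, take an even $n=p(m-1)$ with integer $p$, and consider
\begin{equation}\label{Fish}
\prod_{k=0}^{n-1}\Bigl(\frac{d}{dz}-p-k\Bigr)w=Aw^m,\qquad A=p(p+1)\cdots(p+n-1).
\end{equation}
The substitution $w=x^pf(x)$, $x=e^z$, gives $f^{(n)}=Af^m$. The Laurent solutions of this equation are
\[
f=c(x-x_0)^{-p}+h(x-x_0)^{p+n}+\cdots,\qquad c^{m-1}=1,
\]
with $h$ arbitrary. So \eqref{Fish} does not have the finiteness property. On these series the first integral
\[
H=\frac12\sum_{j=1}^{n-1}(-1)^{j-1}f^{(j)}f^{(n-j)}-\frac{Af^{m+1}}{m+1}
\]
takes the value $-ch\sum_{j=1}^np(p+1)\cdots(p+j-1)\,(p+n)!/(p+j)!$.

The function $He^{(2p+n)z}$ is a polynomial in $w$ and its derivatives with constant coefficients. For $n\geq4$ a nonconstant meromorphic solution has the form \eqref{Expl}, so this entire function must be a polynomial in $z$. Hence $H=0$ and $h=0$. The nonconstant meromorphic solutions of \eqref{Fish} with $n\geq4$ are therefore exactly
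\[
w=c\,(1-e^{z_0-z})^{-p},\qquad c^{m-1}=1.
\]

Our second example is the family left unsolved by Ng and Wu \cite{NW}:
\begin{equation}\label{NgWu}
w''+(q-4)ww'-(b_1+b_2)w'+w(b_1-\kappa w)(2w+b_2)=0,\qquad\kappa=\frac{q-2}{2},
\end{equation}
where $q=5$ or $q\geq7$ is an integer. Here $p=1$ and $\ell=0$. The balance $c=-1$ has the indices $-1$ and $q$. The balance $c=1/\kappa$ has the indices $-1$ and $2+4/(q-2)$, and the latter is not an integer. By theorem 3, every nonconstant meromorphic solution has the form \eqref{Expl}.

Put $g(w)=\kappa w^2-b_1w$ and $v=w'+g(w)$. Then \eqref{NgWu} reads $v'=(2w+b_2)v$. If $v\equiv0$, we obtain
\begin{equation}\label{Sol1}
w=\frac{b_1}{2\kappa}\Bigl(1+\coth\frac{b_1(z-z_0)}{2}\Bigr),
\end{equation}
which is to be read as $w=1/(\kappa(z-z_0))$ for $b_1=0$.

Let $v\not\equiv0$. The residues of $v'/v$ are integers and $2/\kappa$ is not, so all residues of $w$ equal $-1$. In particular, $w$ is not elliptic. We show that $w$ has only one pole modulo periods.

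If $w$ is rational, it is finite at infinity because of the term $w^3$. So $w=w_0-P'/P$ with a polynomial $P$ of degree $N\geq1$, and $v=C/P^2$. Expansion at infinity gives $g(w_0)=g'(w_0)=0$, and then $v\sim N(1+\kappa N)z^{-2}$. Hence $N=1$.

If $w$ is simply periodic, we rescale $z$, $w$, $b_1$, $b_2$ so that the minimal period is $2\pi i$. With $t=e^z$ we have
\[
w=w_0-\frac{tP'(t)}{P(t)},\qquad v=\frac{Ct^k}{P(t)^2},\qquad P=1+\alpha_1t+\dots+\alpha_Nt^N,\quad\alpha_N\neq0.
\]
Here $0\leq k\leq2N$, and $P$ is not a polynomial in $t^e$ for any $e>1$. Changing the signs of $z$, $w$, $b_1$, $b_2$ exchanges $k$ and $2N-k$, so two cases remain.

Suppose that $0<k<2N$. Then $g$ vanishes at $w_0$ and $w_0-N$, so $g'(w_0)=\kappa N$. If $\alpha_e$ is the first nonzero coefficient, then $v\sim-e\alpha_e(e+\kappa N)t^e$ as $t\to0$. Thus $k=e\leq N$, and by symmetry $2N-k\leq N$. Hence $e=N$, which forces $N=1$.

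Suppose that $k=0$. Then $g(w)=\kappa(w-w_0+N)(w-w_0+\mu)$ for some $\mu$, and $C=\kappa N\mu$. At infinity, $w-w_0+N\sim\gamma t^{-e'}$ with $\gamma\neq0$ and $1\leq e'\leq N$, while $v=O(t^{-2N})$. This gives $\kappa\mu=\kappa N+e'$. In the coefficient of $t^j$ in the identity $v=C/P^2$, the number $\alpha_j$ is multiplied by
\[
2\kappa N\mu-j\bigl(j+\kappa(N+\mu)\bigr),
\]
and the other terms are products of earlier coefficients whose indices have sum $j$. This factor has exactly one positive root $e$. By induction $P$ is a polynomial in $t^e$, so $e=1$. Hence $1+\kappa N=(2N-1)(\kappa N+e')$, and again $N=1$.

In all cases $w'=(w-e_1)(w-e_2)$ with constants $e_1$, $e_2$. Substitution into \eqref{NgWu} shows that this gives a solution exactly when the roots $0$, $b_1/\kappa$, $-b_2/2$ can be ordered as $e_1,e_2,e_3$ so that $e_1+e_2+b_1+b_2=(q-2)e_3$. We obtain
\begin{equation}\label{Sol2}
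w=\frac{e_1+e_2}{2}-\frac{e_1-e_2}{2}\coth\frac{(e_1-e_2)(z-z_0)}{2}
\end{equation}
in the following three cases:
\[
\begin{array}{ll}
b_1=-\kappa b_2, & (e_1,e_2)=(0,\,-b_2);\\
qb_1=-\kappa b_2, & (e_1,e_2)=(-b_2/q,\,-b_2/2);\\
2b_1=b_2, & (e_1,e_2)=(0,\,-b_2/2).
\end{array}
\]
For $b_1=b_2=0$, formula \eqref{Sol2} is to be read as $w=-1/(z-z_0)$. Thus \eqref{Sol1} and \eqref{Sol2} are all the nonconstant meromorphic solutions of \eqref{NgWu}.

We finish with examples showing sharpness. Let $\lambda_1,\dots,\lambda_{s+1}$ be linearly independent over $\mathbb Q$, and put $\psi=1+\sum e^{\lambda_kz}$. This function satisfies a linear equation of order $s+2$ with constant coefficients. So $w=\psi'/\psi$ satisfies an equation of order $s+1$ for which conditions II and III hold with $p=1$, and hence so does I$_s$. The field $\C(w,w',\dots)$ contains all $\psi^{(j)}/\psi$, and therefore the $s+1$ algebraically independent functions $e^{\lambda_kz}$. The order in theorem 1 thus cannot be lowered for any $s$.

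None of the divisors of $4$ and $6$ can be admitted in theorem 3. In each equation below, conditions II and III hold, the only positive integer index is the stated $q$, and there is a meromorphic solution outside $W$.

For $q=1$, take $w''+3ww'+w^3=1$ and $w=\psi'/\psi$, where $\psi=\sum_{\omega^3=1}e^{\omega z}$. This solution has infinitely many poles and no period.

For $q=2$, take $w''+2ww'=1$ and $w=\mathrm{Ai}'/\mathrm{Ai}$, which has order $3/2$.

For $q=4$ and $q=6$, take \eqref{Fish} with $n=2$ and $p=1$, $p=2$ respectively. With $f$ elliptic, $w=e^{pz}f(e^z)$ has infinite order.

For $q=3$, note that the elliptic solutions of $f'^2=f^4+f$ satisfy
\[
f'''=6f^2f'+i\,(2ff''-f'^2-3f^4).
\]
The balances $c=\pm1$ have the indices $-1$, $3$, $4\pm2i$. The balance $c=2i$ has $\chi(j)=(j+1)(j^2-3j+30)$. The function $w=e^zf(e^z)$ has infinite order and solves an autonomous equation with the same part $E_0$.

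The examples with $q=2$ and $q=6$ also realize forms 3) and 4) of theorem 2.

\section{Conclusion}

For equations with one monomial of top degree, we have replaced the finiteness assumption of \cite{Er,DK} by a count of parameters: $s$ arbitrary Laurent coefficients force a subequation of order at most $s+1$. For $s=1$ all meromorphic solutions are expressed through classical functions. Under the arithmetic condition of theorem 3 they are given by the expressions of \cite{DK}, with no need for a first integral to fix the arbitrary coefficient. The list in theorem 2 does not extend to $s=2$, since the first Painlev\'e transcendents solve $w'''=12ww'+1$, whose positive indices are $4$ and $6$. We have not decided whether form 2) of theorem 2 is needed under condition I$_1$. Nor does our proof give an explicit bound for the number of poles in \eqref{Expl}.

\begin{thebibliography}{99}

\bibitem{Er} A. Eremenko, Meromorphic traveling wave solutions of the Kuramoto--Sivashinsky equation, J. Math. Phys. Anal. Geom. 2 (2006) 278--286; arXiv:nlin/0504053.

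\bibitem{DK} M.V. Demina, N.A. Kudryashov, Explicit expressions for meromorphic solution of autonomous nonlinear ordinary differential equations, arXiv:1112.5445.

\bibitem{ELN} A. Eremenko, L.W. Liao, T.W. Ng, Meromorphic solutions of higher order Briot--Bouquet differential equations, Math. Proc. Cambridge Philos. Soc. 146 (2009) 197--206.

\bibitem{Mar} D. Marques, Eremenko's conjecture on higher-order Briot--Bouquet equations, arXiv:2610.19243.

\bibitem{ENZ} A. Eremenko, T.W. Ng, T. Zhang, Entire solutions of higher order Briot--Bouquet equations, arXiv:2610.20438.

\bibitem{Gal} P.X. Gallagher, Some algebraic differential equations with few transcendental solutions, arXiv:1401.2789.

\bibitem{NW} T.W. Ng, C.F. Wu, Nonlinear Loewy factorizable algebraic ODEs and Hayman's conjecture, Israel J. Math. 229 (2019) 1--38; arXiv:1710.08593.

\bibitem{CNW} R. Conte, T.W. Ng, C.F. Wu, Closed-form meromorphic solutions of some third order boundary layer ordinary differential equations, arXiv:2112.15267.

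\bibitem{Dem} M.V. Demina, Meromorphic solutions of autonomous ordinary differential equations without the finiteness property, J. Math. Anal. Appl. 516 (2022), no. 2.

\bibitem{Gui} A. Guillot, Meromorphic vector fields with single-valued solutions on complex surfaces, Adv. Math. 354 (2019) 106742.

\bibitem{Hay} W.K. Hayman, Meromorphic Functions, Clarendon Press, Oxford, 1964.

\bibitem{Wit} H. Wittich, Neuere Untersuchungen \"uber eindeutige analytische Funktionen, Springer, Berlin, 1955.

\bibitem{MC} M. Musette, R. Conte, Analytic solitary waves of nonintegrable equations, Physica D 181 (2003) 70--79.

\bibitem{Lang} S. Lang, Introduction to Transcendental Numbers, Addison-Wesley, Reading, 1966.

\bibitem{ZL} J. Zhang, L. Liao, Admissible meromorphic solutions of algebraic differential equations, J. Math. Anal. Appl. 397 (2013) 225--232.

\bibitem{Zal} L. Zalcman, A heuristic principle in complex function theory, Amer. Math. Monthly 82 (1975) 813--817.

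\bibitem{PQS} P. Pol\'a\v{c}ik, P. Quittner, P. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, Duke Math. J. 139 (2007) 555--579.

\bibitem{Jou} J.-P. Jouanolou, Hypersurfaces solutions d'une \'equation de Pfaff analytique, Math. Ann. 232 (1978) 239--245.

\end{thebibliography}

\end{document}
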